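\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{Short proofs of two Erd\H{o}s--Hajnal-type theorems\\ for forbidden order-size pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Erd\H{o}s--Hajnal conjecture predicts that excluding one induced subgraph forces a homogeneous set of polynomial size. Arnold, Gishboliner and Sudakov proved two results of this kind for hypergraphs. The first says that for $m\ge 5r^2$, an $n$-vertex $r$-graph in which no $m$ vertices span exactly $f$ edges has a homogeneous set of size $(\log_{(r-2)}n)^{a(r)/m}$. We give a short, self-contained proof, which also shows that one can take $a(r)=1/2$ and only needs $m\ge 2r\ln r+12r$. The second says that in a $3$-graph without homogeneous sets of polynomial size, the $m$-vertex subsets span $\Omega(m^3)$ different numbers of edges. We give a short proof of this as well.
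\end{abstract}

\section{Introduction}

A set of vertices in an $r$-uniform hypergraph, or $r$-graph, is \emph{homogeneous} if it is a clique or an independent set. By Ramsey's theorem \cite{Ramsey}, large $r$-graphs have large homogeneous sets. The general bound, due to Erd\H{o}s and Rado \cite{ER}, is that $n$ vertices always contain one of size $\Omega(\log_{(r-1)}n)$. Here $\log_{(k)}$ denotes the base-$2$ logarithm iterated $k$ times.

For graphs, Erd\H{o}s and Hajnal \cite{EH} conjectured that this improves to $n^{\Omega(1)}$ as soon as some fixed induced subgraph is excluded; see \cite{Nguyen} for recent progress. The problem becomes tractable if one excludes all graphs with given numbers of vertices and edges. Call a set of $m$ vertices spanning exactly $f$ edges an \emph{$(m,f)$-subset}. Axenovich, Brada\v{c}, Gishboliner, Mubayi and Weber \cite{ABGMW} (see also \cite{AMW}) showed that a graph without $(m,f)$-subsets has a homogeneous set of size $\Omega(n^{1/(m-1)})$. Arnold, Gishboliner and Sudakov \cite[Theorem 1.1]{AGS} then found the analogue for every $r\ge3$: if $m\ge 5r^2$, an $r$-graph without $(m,f)$-subsets has a homogeneous set of size $(\log_{(r-2)}n)^{a(r)/m}$, for some $a(r)>0$. They also observed that the number of logarithms cannot be reduced. Our main purpose is to give a simple proof of their theorem, in the following stronger form.

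\begin{theorem}\label{thm:1}
Let $r\ge3$, $m\ge 2r\ln r+12r$ and $0\le f\le\binom mr$, and let $n$ be sufficiently large. If an $n$-vertex $r$-graph has no $(m,f)$-subset, then it has a homogeneous set of size at least $\big(\log_{(r-2)}n\big)^{\frac1{2m}}$.
\end{theorem}

Since $2r\ln r+12r\le 5r^2$ for all $r\ge3$, this contains the theorem of \cite{AGS}, with $a(r)=1/2$. It was conjectured in \cite{AGS} that no lower bound on $m$ is needed, and this was confirmed there for $r=3$ and for $m=r+1$. We do not treat $m<2r\ln r+12r$.

Like \cite{AGS}, we begin by stepping down to an ordered graph. The proof in \cite{AGS} then handles $r=3$ separately, and for $r\ge4$ reduces to $m=5r^2$. Its main work is to construct, for this $m$, an ordered graph made of a clique and two kinds of star forests. That graph is found using the substitution theorem of Alon, Pach and Solymosi \cite{APS} and the perfection of comparability graphs. We show that none of this is necessary: every $f$ is realized by a threshold graph that can be embedded greedily, one vertex at a time.

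The second theorem of \cite{AGS} concerns the number $s(G;m)$ of values $f$ for which $G$ has an $(m,f)$-subset. It determines, up to a constant factor, the answer for $3$-graphs to a question originating in \cite{ABGMW}.

\begin{theorem}[{\cite[Theorem 1.4]{AGS}}]\label{thm:2}
For every $m\ge3$ there is $\varepsilon>0$ such that, for sufficiently large $n$, every $n$-vertex $3$-graph $G$ without a homogeneous set of size $n^\varepsilon$ has $s(G;m)\ge(m/168)^3$.
\end{theorem}

The constant is not specified in \cite{AGS}, and we have not optimized it. The original proof analyzes induced stars and antistars to reach one of two configurations, and then needs two counting lemmas for cubic polynomials, one of them with three cases. Our proof uses one configuration and one short counting lemma. Ramsey's theorem is the only combinatorial result that we use without proof.

\section{Proof of Theorem \ref{thm:1}}

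Section \ref{sec:prelim} recalls the stepping-down argument, Section \ref{sec:overview} explains the idea, and Section \ref{sec:proof} contains the proof.

\subsection{Preliminaries}\label{sec:prelim}

The following lemma is due to Erd\H{o}s and Rado \cite{ER}. We include the standard argument.

\begin{lemma}[\cite{ER}]\label{lem:ER}
Let $r\ge3$ and let $G$ be an $r$-graph on an ordered set of $n$ vertices, with $n$ large. Then there is a graph $\Gamma$ on a set $X\subseteq V(G)$ of size $\Omega_r\big(\sqrt{\log_{(r-2)}n}\big)$ such that, for all $x_1<\dots<x_r$ in $X$,
\[
\{x_1,\dots,x_r\}\in E(G)\quad\Longleftrightarrow\quad x_{r-1}x_r\in E(\Gamma).
\]
\end{lemma}

\begin{proof}
Let $\ell=\lfloor(\log n)^{1/(r-1)}\rfloor$. We choose $v_1>\dots>v_\ell$ in turn. At step $i$, let $v_i$ be the last remaining vertex. Classify the other remaining vertices $u$ according to which of the sets $\{u,v_i\}\cup T$ are edges, where $T$ ranges over the $(r-2)$-subsets of $\{v_1,\dots,v_{i-1}\}$, and keep only a largest class. Each step divides the number of remaining vertices by at most $2\cdot2^{\binom{i-1}{r-2}}\le2^{\ell^{r-2}}$, so all $\ell$ steps can be made. Whether an $r$-subset of $\{v_1,\dots,v_\ell\}$ is an edge now depends only on its last $r-1$ vertices, and this defines an $(r-1)$-graph. Repeat the argument until a graph is obtained. When the uniformity has dropped to $k<r$, there are $\Theta_r\big((\log_{(r-k)}n)^{1/k}\big)$ vertices.
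\end{proof}

\subsection{Proof overview}\label{sec:overview}

Take vertices $u_0<\dots<u_{m-1}$ of $\Gamma$, and suppose that the earlier neighbors of each $u_j$ form an initial segment $u_0,\dots,u_{a_j-1}$. The edges of $G$ on these vertices that end in $u_j$ consist of $u_j$ and any $r-1$ vertices of this segment. Hence the $m$ vertices span exactly
\begin{equation}\label{eq:count}
\sum_{j=0}^{m-1}\binom{a_j}{r-1}
\end{equation}
edges of $G$. We therefore want a class of sequences $(a_j)$ that are easy to find in $\Gamma$ and for which \eqref{eq:count} takes every value. The following class has both properties.

\begin{definition}
An integer sequence $a=(a_0,\dots,a_{m-1})$ with $0\le a_j\le j$ is \emph{admissible} if the terms with $a_j<j$ form a non-increasing subsequence. We write $H(a)$ for the ordered graph on $u_0<\dots<u_{m-1}$ in which, for $i<j$, the pair $u_iu_j$ is an edge if and only if $i<a_j$.
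\end{definition}

For admissible $a$, the graph $H(a)$ can be dismantled by repeatedly removing a first or last vertex that is isolated or adjacent to all others. In particular, it is a threshold graph \cite{CH}. It can be embedded by the greedy argument of \cite{ABGMW,AMW}, run from both ends of the order, as was done in \cite{AGS} for two small cases with $r=3$.

To represent $f$, we expand it in binomial coefficients, as \cite{AGS} also does with different weights. The difficulty is that small coefficients must be repeated, since consecutive ones have large ratios. Large coefficients, however, grow so slowly that we only need every second one. This leaves about half of the positions $j$ free, and admissibility allows us to store the repeated small terms there.

\subsection{Finding an $(m,f)$-subset}\label{sec:proof}

The two properties are stated in the next two lemmas.

\begin{lemma}\label{lem:embed}
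Let $a$ be an admissible sequence of length $m\ge1$, and let $h$ be a positive integer. Every ordered graph $\Gamma$ with at least $h^{m-1}$ vertices contains a homogeneous set of size $h$ or an induced ordered copy of $H(a)$.
\end{lemma}

\begin{lemma}\label{lem:represent}
Let $r\ge3$, $m\ge2r\ln r+12r$ and $0\le f\le\frac12\binom mr$. Then there is an admissible sequence of length $m$ for which the sum \eqref{eq:count} equals $f$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $G$ be the given $r$-graph. Replacing $G$ by its complement if necessary, assume $f\le\frac12\binom mr$. Take $a$ from Lemma \ref{lem:represent}, order $V(G)$ arbitrarily, and take $\Gamma$ from Lemma \ref{lem:ER}. Put $h=\big\lceil(\log_{(r-2)}n)^{1/(2m)}\big\rceil$. Since $\frac{m-1}{2m}<\frac12$, the graph $\Gamma$ has at least $h^{m-1}$ vertices when $n$ is large. By \eqref{eq:count}, an induced copy of $H(a)$ in $\Gamma$ would be an $(m,f)$-subset of $G$. So Lemma \ref{lem:embed} gives a homogeneous set of size $h$ in $\Gamma$, and this set is homogeneous in $G$.
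\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:embed}]
We use induction on $m$, the case $m=1$ being trivial. Let $m\ge2$. If $a_{m-1}\in\{0,m-1\}$, then $u_{m-1}$ is isolated or adjacent to all other vertices, and deleting it leaves $H(a_0,\dots,a_{m-2})$. Otherwise, admissibility gives $a_j\ge1$ for every $j\ge1$. Then $u_0$ is adjacent to all other vertices, and deleting it leaves $H(a_1-1,\dots,a_{m-1}-1)$. In both cases the shorter sequence is admissible.

Suppose that the deleted vertex is first and adjacent to all others. If some vertex of $\Gamma$ has at least $h^{m-2}$ later neighbors, apply the induction hypothesis to these neighbors. If not, repeatedly select the first remaining vertex and remove it together with its later neighbors. Each round removes at most $h^{m-2}$ vertices, so we select an independent set of size at least $h$. If the deleted vertex is last, argue in the same way with earlier neighbors or earlier non-neighbors; in the latter case the selected vertices form a clique.
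\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:represent}]
Put $q=r-1$ and call $w(x)=\binom xq$ the \emph{weight} of $x$. Let $M$ be the multiset containing
\begin{itemize}
\item $\big\lceil\frac{q}{x-q+1}\big\rceil$ copies of each integer $x$ with $q\le x\le4q$ (the \emph{small} elements), and
\item one copy of each of $m-1,m-3,m-5,\dots$ that exceeds $4q$ (the \emph{large} elements).
\end{itemize}
The total weight of $M$ is at least $w(m-1)+w(m-3)+\dots\ge\frac12\sum_{j<m}w(j)=\frac12\binom mr\ge f$.

\begin{claim}\label{claim:complete}
Every integer between $0$ and the total weight of $M$ is the weight of a submultiset of $M$.
\end{claim}

\begin{proof}
Let $x<y$ be consecutive values in $M$, and let $\mu$ be the multiplicity of $x$. We have
\[
\frac{w(x+1)}{w(x)}=1+\frac q{x-q+1}.
\]
If $y=x+1$, this gives $w(y)\le(1+\mu)w(x)$. Otherwise $y=x+2$ and $x\ge4q$, so $w(y)\le(4/3)^2w(x)\le(1+\mu)w(x)$ again. As $w(q)=1$, induction shows that $w(x)$ is at most one more than the total weight of the elements less than $x$, for every $x\in M$. Hence, when the elements of $M$ are added one at a time in increasing order, the attainable weights always form an interval starting at $0$. (This is Brown's criterion \cite{Brown}.)
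\end{proof}

Let $k\le4q$ be the largest integer with $\binom kr\le f$. By the claim, some $M'\subseteq M$ has weight $f-\binom kr$. Every small element of $M'$ is at most $k$: this is clear if $k=4q$, and otherwise it follows from $f-\binom kr<\binom{k+1}r-\binom kr=w(k)$.

Set $a_j=j$ whenever $j<k$ or $j$ is a large element of $M'$. Fill the other positions from left to right with the small elements of $M'$ in non-increasing order, followed by zeros. There is enough room for this. Indeed, the $\lfloor(m-4q)/2\rfloor$ positions $j\ge4q$ with $m-j$ even are all available, while the number of small elements of $M$ is
\[
\sum_{i=1}^{3q+1}\Big\lceil\frac qi\Big\rceil=3q+1+\sum_{i=1}^{q-1}\Big\lfloor\frac{q-1}i\Big\rfloor\le4q+q\ln q\le\Big\lfloor\frac{m-4q}2\Big\rfloor .
\]
Each position $j$ filled in the second stage has $a_j\le k\le j$, and these terms are non-increasing. So the sequence is admissible, and $\sum_jw(a_j)=\sum_{j<k}w(j)+f-\binom kr=f$.
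\end{proof}

\section{Proof of Theorem \ref{thm:2}}

We follow the general plan of \cite{AGS}: find many vertex sets between which all densities are $0$ or $1$, choose $x_i$ vertices from the $i$th set or pair of sets, and count the values of the resulting cubic polynomial. Two changes shorten the argument. First, we arrange that the vertices chosen later all look alike to the pairs chosen earlier. This costs only a pigeonhole step, and it removes the exceptional configuration that needs separate treatment in \cite{AGS}. Second, we keep $\sum x_i$ and $\sum x_i^2$ fixed, so that only the cubic terms matter. These are handled by the following lemma, proved in Section \ref{sec:cubic}.

\begin{lemma}\label{lem:cubic}
Let $\alpha,\beta,\beta',\gamma$ be real numbers with $3\alpha+\gamma\ne3\beta$. For a finite sequence $x$, put
\[
\varphi(x)=\alpha\sum_ix_i^3+\beta\sum_{i<j}x_i^2x_j+\beta'\sum_{i<j}x_ix_j^2+\gamma\sum_{i<j<k}x_ix_jx_k .
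\]
Then for every integer $\ell\ge0$ there are $8^\ell$ sequences of $21\ell$ non-negative integers, all with sum $42(2^\ell-1)$ and with the same sum of squares, on which $\varphi$ takes distinct values.
\end{lemma}

For vertex sets $X,Y,Z$ in a $3$-graph, let $d(X,Y,Z)$ be the proportion of edges among the triples of distinct vertices $x\in X$, $y\in Y$, $z\in Z$. The sets are allowed to coincide. The next lemma is the classical counting argument of \cite{KST,Erdos}; the idea of iterating it goes back to Erd\H{o}s and Hajnal \cite{EH72}.

\begin{lemma}\label{lem:box}
Let $t\ge1$, let $\delta=1/(12t^2)$, and let $n$ be large. Every $n$-vertex $3$-graph with no independent set of size at least $n^\delta$ has disjoint sets $A,B,W$ with $|A|=|B|=t$, $|W|\ge\sqrt n$ and $d(A,B,W)=1$.
\end{lemma}

\begin{proof}
Every set of $h=\lceil n^\delta\rceil$ vertices contains an edge, so the edge density is at least $1/\binom h3$. Thus three independent uniformly random vertices form an edge with probability $p\ge h^{-3}$. Choose $a_1,\dots,a_t,b_1,\dots,b_t,v$ independently and uniformly. By two applications of Jensen's inequality, all $t^2$ triples $a_ib_jv$ are edges with probability at least $p^{t^2}=\Omega_t(n^{-1/4})$. The probability that $a_1,\dots,a_t,b_1,\dots,b_t$ are not all distinct is $O_t(1/n)$. So for some choice of $2t$ distinct vertices there are at least $\sqrt n$ suitable vertices $v$.
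\end{proof}

We can now build the configuration. It consists of \emph{blocks} indexed by $i$, each having four \emph{parts} $A_i,B_i,C_i,D_i$. The letters $P,Q,R$ range over the \emph{types} $A,B,C,D$.

\begin{lemma}\label{lem:structure}
For every $m\ge3$ there is $\varepsilon>0$ such that the following holds for large $n$. Every $n$-vertex $3$-graph $G$ without a homogeneous set of size $n^\varepsilon$ contains pairwise disjoint $m$-sets $A_i,B_i,C_i,D_i$, $1\le i\le m+1$, such that for all types $P,Q,R$ and all $i\le j\le k$:
\begin{enumerate}
\item[(a)] $d(P_i,Q_j,R_k)\in\{0,1\}$, and its value depends only on $P,Q,R$ and on which of the inequalities $i\le j$ and $j\le k$ are strict;
\item[(b)] if $j<k$, then this value does not depend on $R$;
\item[(c)] if $i<k$, then $d(A_i,B_i,R_k)=1$ and $d(C_i,D_i,R_k)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $N$ large in terms of $m$, and $t$ large in terms of $N$. Let $\delta=1/(12t^2)$ and $\varepsilon=5^{-N}\delta$. We first choose $N$ blocks with parts of size $t$, starting from $V_0=V(G)$. At step $i$, apply Lemma \ref{lem:box} to $G[V_{i-1}]$ to get $A_i,B_i,W$, and then to the complement of $G[W]$ to get $C_i,D_i,W'$. Classify the vertices $v\in W'$ according to which pairs in the union of the first $i$ blocks form an edge with $v$, and let $V_i$ be a largest class. The number of classes is bounded independently of $n$, so $|V_i|\ge|V_{i-1}|^{1/5}$. Thus Lemma \ref{lem:box} is only applied to sets $U$ with $|U|^\delta\ge n^\varepsilon$, as required. All blocks after the $j$th lie in $V_j$. Therefore (b) and (c) hold, and they continue to hold when we shrink parts or discard blocks.

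Two applications of Ramsey's theorem give (a). Label the vertices of each part by $1,\dots,t$. Color a triple of labels $x<y<z$ by recording, for every ordered triple $(X,Y,Z)$ of not necessarily distinct parts, whether vertex $x$ of $X$, vertex $y$ of $Y$ and vertex $z$ of $Z$ form an edge. The number of colors depends only on $N$, so there is a monochromatic set of $4Nm$ labels. Cut it into $4N$ intervals of $m$ labels, and restrict each part to its own interval. Now all densities among parts are $0$ or $1$. Next, color a triple of indices $i<j<k$ by the list of all densities among the twelve parts of blocks $i,j,k$. Take a monochromatic set of $m+3$ indices and keep the first $m+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Take $\varepsilon$ and the blocks from Lemma \ref{lem:structure}. By (a) and (b), for $i<j<k$ we may write
\[
I_{PQR}=d(P_i,Q_i,R_i),\qquad L_{PQ}=d(P_i,Q_i,R_j),\qquad K_{PQ}=d(P_i,Q_j,R_k).
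\]
Let $\ell\ge0$ be the largest integer for which $\sigma=42(2^\ell-1)$ is at most $m/2$. Then $2^\ell>m/168$ and $21\ell\le m$. Fix a set $Y\subseteq A_{m+1}$ of size $m-2\sigma$.

Consider two types $P,Q$, possibly equal. Given a sequence $x$ of $21\ell$ non-negative integers with sum $\sigma$, form an $m$-set $S(x)$ by taking $Y$ and, for each $i$, taking $x_i$ vertices of $P_i$ and $x_i$ further vertices of $Q_i$. Group the edges in $S(x)$ by the blocks they meet. By (a), their number is a polynomial in $x$ of degree at most three, in which the coefficient of a monomial depends only on its sequence of nonzero exponents. Edges meeting $Y$ contribute only to terms of degree at most two. Hence
\[
e(S(x))=\varphi(x)+\psi(x),
\]
where $\varphi$ has the form in Lemma \ref{lem:cubic}, and $\psi$ is a fixed linear combination of $1$, $\sum x_i$, $\sum x_i^2$ and $\sum_{i<j}x_ix_j$. In particular, $\psi(x)$ is determined by $\sum x_i$ and $\sum x_i^2$. If $3\alpha+\gamma\ne3\beta$, then Lemma \ref{lem:cubic} gives $s(G;m)\ge8^\ell>(m/168)^3$, and we are done.

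Suppose, then, that $6\alpha+2\gamma=6\beta$ for every choice of $P,Q$. Counting the edges inside one block, those with two vertices in one block and the third in a later block, and those meeting three blocks, we find
\begin{align*}
6\alpha&=I_{PPP}+I_{QQQ}+3u, &&\text{where } u=I_{PPQ}+I_{PQQ},\\
\beta&=L_{PP}+L_{QQ}+2L_{PQ},\\
\gamma&=2(K_{PP}+K_{QQ}+v), &&\text{where } v=K_{PQ}+K_{QP}.
\end{align*}
For $P=Q$ our equation reads $I_{PPP}+2K_{PP}=3L_{PP}$, which forces $I_{PPP}=K_{PP}=L_{PP}$. For general $P,Q$ it therefore becomes
\[
3u+4v=12L_{PQ}+L_{PP}+L_{QQ}.
\]
As $u,v\in\{0,1,2\}$, the left side is never $1$, $2$, $12$ or $13$. So the right side is $0$ or $14$, that is, $L_{PP}=L_{PQ}=L_{QQ}$. It follows that $L_{AB}=L_{AA}=L_{CC}=L_{CD}$, contradicting (c).
\end{proof}

\subsection{Proof of Lemma \ref{lem:cubic}}\label{sec:cubic}

We exchange short sequences with equal sums and equal sums of squares, that is, solutions of the Prouhet--Tarry--Escott problem (see \cite{Wright}). Such exchanges are used in \cite{AGS} to change the value by a constant. Performing one exchange at all scales $2^s$ produces all the required values at once.

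\begin{proof}[Proof of Lemma \ref{lem:cubic}]
Let $y$ be a segment of consecutive entries of $x$. Then $\varphi(x)-\varphi(y)$ is a linear combination of $1$, $\sum y_i$, $\sum y_i^2$ and $\sum_{i<j}y_iy_j$, with coefficients depending only on the entries outside $y$. So replacing $y$ by a segment $z$ with the same length, sum and sum of squares changes $\varphi(x)$ by exactly $\varphi(z)-\varphi(y)$.

The sequences $(0,3,3)$, $(1,1,4)$ and $(4,1,1)$ all have sum $6$ and sum of squares $18$. The values of $\varphi$ on them are
\[
54\alpha+27\beta+27\beta',\qquad66\alpha+9\beta+33\beta'+4\gamma,\qquad66\alpha+33\beta+9\beta'+4\gamma.
\]
If these were all equal, we would get $\beta=\beta'$ and then $3\alpha+\gamma=3\beta$. So two of the sequences, say $y$ and $z$, satisfy $\Delta=\varphi(z)-\varphi(y)\ne0$.

Let $x$ be the concatenation of seven copies of $2^sy$ for each $s=0,\dots,\ell-1$. It has length $21\ell$ and sum $42(2^\ell-1)$. Given digits $n_0,\dots,n_{\ell-1}\in\{0,\dots,7\}$, replace $n_s$ of the copies of $2^sy$ by $2^sz$, for each $s$. This preserves the sum and the sum of squares. Since $\varphi$ is homogeneous of degree three, its value changes by $\Delta\sum_sn_s8^s$, and these $8^\ell$ numbers are distinct.
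\end{proof}

\end{document}
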